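# Sharp vanishing theorems for non-simple blow-up of the singular Liouville equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which coefficient functions arise as limits in non-simple blow-up of $\Delta u+|z|^{2N}He^u=0$, for every integer $N\ge1$. An explicit example shows that the gradient, Hessian and high order vanishing theorems in the literature do not hold as stated. We replace them by a balance law involving derivatives up to order $N+1$, and we prove its converse. We also obtain the sharp rate in the Laplacian vanishing theorem, and we construct non-simple blow-up for the Dirichlet problem with a fixed smooth potential for every $N$.

## 1. Introduction

### 1.1 Setting

Identify $\mathbb R^2$ with $\mathbb C$. Let $B_r=\{|z|<r\}$, $B=B_1$, $\partial=\partial/\partial z$, and
$$M=N+1,\qquad \omega=e^{2\pi \mathrm i/M}.$$
A *non-simple sequence* is a sequence of solutions of
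$$\Delta u_k+m_k=0\ \text{ in }B,\qquad m_k=|z|^{2N}H_ke^{u_k},$$
that is locally uniformly bounded above in $B\setminus\{0\}$ and satisfies
$$\|H_k\|_{C^{N+2}(\bar B)}\le C,\qquad H_k\ge \frac1C,\qquad \int_Bm_k\le C,\qquad \operatorname*{osc}_{\partial B}u_k\le C,$$
$$\max_{|z|\le1/2}\big(u_k+2M\log|z|\big)\to\infty .$$
Other discs reduce to $B$ by scaling. Let $\phi_k$ be the harmonic function such that $\phi_k(0)=0$ and $u_k-\phi_k$ is constant on $\partial B$.

The following facts hold along a subsequence. Here $\boldsymbol\delta_a$ is the Dirac mass at $a$.

**(K1)** [BT1] We have $m_k\rightharpoonup8\pi M\boldsymbol\delta_0$ in $B$, and $u_k\to-\infty$ locally uniformly in $B\setminus\{0\}$.

**(K2)** [KL, BT2] There are points $p_k\ne0$ with $\delta_k:=|p_k|\to0$ for which the following holds. Put
$$v_k(x)=u_k(p_kx)+2M\log\delta_k,\qquad \hat m_k(x)=\delta_k^2m_k(p_kx).$$
Then $\hat m_k\rightharpoonup8\pi\sum_{l=0}^N\boldsymbol\delta_{\omega^l}$ in $\mathbb C$, and $v_k\to-\infty$ locally uniformly away from the points $\omega^l$.

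We always pass to such a subsequence, along which $H_k$ and $\phi_k$ also converge in $C^{N+1}_{\rm loc}(B)$. We call
$$h=\lim H_ke^{\phi_k}$$
the *limit coefficient*.

### 1.2 Previous results

The strongest restrictions on $h$ stated in the literature are these.

* Wei and Zhang [WZ1]: $\nabla\log h(0)=0$.
* Wei and Zhang [WZ2]: $\Delta\log h(0)=0$.
* D'Aprile, Wei and Zhang [DWZ1]: $D^2\log h(0)=0$, and $D^\alpha\log h(0)=0$ for $1\le|\alpha|\le2^n+1$ when $N\ge2^{n+1}$.

The last result is restated for $N\ge2$ in [DWZ3, Theorem 1.5]. That paper constructs non-simple sequences with $k$-dependent potentials for odd $N$. It leaves open which orders of vanishing can occur (Remark 1.7), and observes that [WZ2] needs an extra hypothesis when $N=1$ (Remark 1.8).

For the Dirichlet problem with $N=1$ and a fixed potential having a nondegenerate critical point at $0$, blow-up is classified in [DWZ2]. According to [DWZ2], the only known non-simple examples with a fixed potential are those of [DWZ0], where $N=1$.

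### 1.3 A counterexample

Let $0<a\le\frac12$, $Q=1+az$, $b_k\downarrow0$, $t_k=b_k^2$ and $P_k=z^M-b_kQ$. Set
$$u_k=\log\frac{8M^2t_k^2}{\big(|P_k|^2+t_k^2|Q|^2\big)^2},\qquad H=\Big|1+\frac{Na}{M}z\Big|^2 .$$
For holomorphic $f,g$ one has
$$\Delta\log(|f|^2+|g|^2)=\frac{4|f'g-fg'|^2}{(|f|^2+|g|^2)^2}.$$
Since $P_k'Q-P_kQ'=z^N(M+Naz)$, it follows that $\Delta u_k+|z|^{2N}He^{u_k}=0$.

Away from $0$, the function $u_k-\log(8M^2t_k^2)$ converges smoothly to $-4M\log|z|$. So $u_k\to-\infty$ there, $\phi_k\to0$, and the mass tends to $8\pi M$. At a zero of $P_k$,
$$|z|^{2M}e^{u_k}=\frac{8M^2b_k^2}{t_k^2|Q|^2}\to\infty .$$
Thus $(u_k)$ is a non-simple sequence with limit coefficient $h=H$. However,
$$\partial^n\log h(0)=(-1)^{n-1}(n-1)!\,(Na/M)^n\ne0\qquad\text{for every }n\ge1 .$$

So the theorem of [WZ1], Theorems 1.1 and 1.2 of [DWZ1], and Theorem 1.5 of [DWZ3] fail. In [WZ1, WZ2, DWZ1] the mass bound is printed without the weight $|z|^{2N}$. Read literally, that hypothesis is never satisfied, by (K1). The weighted bound is the intended one, and it is the one stated in [DWZ3].

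### 1.4 New results

For a positive function $h$ that is $C^{N+1}$ near $0$, put
$$e_n=\frac{\partial^nh(0)}{n!\,h(0)},\qquad E=\sum_{n=0}^Ne_nz^n,\qquad Q=\sum_{n=0}^N\frac{M}{M-n}e_nz^n,\qquad w_h=z\,Q^{-1/M}. \tag{1.1}$$
We call $w_h=z+O(z^2)$ the *normal coordinate*. Define
$$c(h)=e_{N+1},\qquad A_j(h)=\text{the Taylor coefficient of }|w|^{2j}\text{ in }\log h\circ w_h^{-1}\quad(2j\le M).$$
Set $A_j=0$ for $2j>M$. For example, $A_1=\frac14\Delta\log h(0)$. If $A_1=0$ and $N\ge3$, then substituting $z=w+\frac{e_1}Nw^2+\cdots$ gives
$$64A_2=\Delta^2\log h(0)+\tfrac4N\,\nabla\log h(0)\cdot\nabla\Delta\log h(0). \tag{1.2}$$

Let $J_*$ be the least integer with $2J_*>M$. For $1\le J\le J_*$, say that $H$ has *type $J$* if
$$\partial^i\bar\partial^j\log H(0)=0\qquad\text{for all }1\le i,j<J.$$
Every $H$ has type $1$. Let $J(H)\le J_*$ be the largest type of $H$. The relevant condition is
$$(C_J):\qquad\begin{cases}A_J(h)=0&\text{if }2J<N+1,\\ |A_J(h)|=2|c(h)|&\text{if }2J=N+1,\\ c(h)=0&\text{if }2J>N+1.\end{cases}$$

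**Theorem 1 (balance law).** *Let $h$ be the limit coefficient of a non-simple sequence.*

*(a) If all $H_k$ have type $J$, then*
$$JA_J(h)\,\delta_k^{2J}+M\,c(h)\,p_k^{M}=o\big(\delta_k^{2J}+\delta_k^{M}\big).$$
*In particular $(C_J)$ holds.*

*(b) If $N\ge2$, then with no assumption on the type,*
$$\tfrac14\Delta\log H_k(0)\,\delta_k^2+2A_2(h)\,\delta_k^4+M\,c(h)\,p_k^M=o\big(\delta_k^4+\delta_k^M\big).$$
*Hence $\Delta\log H_k(0)$ is $O(\delta_k)$ for $N=2$ and $O(\delta_k^2)$ for $N\ge3$.*

**Theorem 2 (converse).** *Let $h\in C^\infty(\bar B)$ be positive, have type $J$, and satisfy $(C_J)$. Then there is a non-simple sequence with $u_k$ constant on $\partial B$, $H_k$ of type $J$, and $H_k\to h$ in $C^\infty(\bar B)$. If $J=J(h)$, then $\log(H_k/h)$ can be taken to be a harmonic polynomial vanishing at $0$.*

The rates in Theorem 1(b) are attained. To see this, apply Theorem 2 with $J=1$ to $h=e^{2\operatorname{Re}z^3}$ if $N=2$, and to $h=e^{|z|^4}$ if $N\ge3$.

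**Corollary 3 (classification).** *Let $h$ and $H$ be positive and smooth on $\bar B$.*

*(a) The function $h$ is a limit coefficient if and only if*
$$\Delta\log h(0)=0\quad(N\ge2),\qquad\qquad |\Delta\log h(0)|=4\,\frac{|\partial^2h(0)|}{h(0)}\quad(N=1).$$

*(b) Let $\phi\in C^\infty(\bar B)$ be harmonic with $\phi(0)=0$. Then $He^\phi$ is the limit coefficient of a non-simple sequence with $H_k\equiv H$ if and only if it satisfies $(C_{J(H)})$.*

*(c) There is no non-simple sequence with $H_k\equiv H$ if and only if the following holds for some $1\le J\le N/2$: among the numbers $\partial^i\bar\partial^j\log H(0)$, $1\le i,j\le J$, exactly the one with $i=j=J$ is nonzero.*

Part (a) is the optimal theorem in the setting of [DWZ1]. It also answers the question in [DWZ3, Remark 1.7]: for $N\ge2$ every order of vanishing occurs, as $h=e^{\operatorname{Re}z^n}$ shows.

High order vanishing does hold when $H$ is fixed. For $N\ge2$ we get $\Delta\log H(0)=0$, so $H$ has type $2$ and $(C_2)$ holds. For $N=2$ this says $\partial^3h(0)=0$. For $N\ge4$ it says that (1.2) vanishes.

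**Theorem 4 (fixed Dirichlet problem).** *Let $N\ge1$, and let $E$ be any complex polynomial of degree at most $N$ with $E(0)=1$. There is a positive $V\in C^\infty(\bar B)$ with $V=|E|^2+O(|z|^{N+2})$ for which*
$$-\Delta U_k=\lambda_k|z|^{2N}Ve^{U_k}\ \text{ in }B,\qquad U_k=0\ \text{ on }\partial B$$
*has solutions such that $U_k+\log\lambda_k$ is a non-simple sequence.*

So the gradient need not vanish even when both the potential and the boundary data are fixed. For that problem Theorem 1 gives necessary conditions. We do not claim that they are sufficient.

**Credit.** The necessity in Corollary 3(a) for $N\ge2$ is the statement of [WZ2]. The proof there passes through gradient vanishing, and ours is independent of it. For potentials flat to order $M/2$, the strict inequality $|A_{M/2}|>2|c|$ appears in [DWZ3, Theorem 1.3] as a sufficient condition for blow-up. The relevance of derivatives of order $N+1$ goes back to [DEM].

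The function $q$ below is a form of the classical quantity $u_{zz}-\frac12u_z^2$, and Lemma 6(ii) is the classical condition for an apparent singularity. Their use here is related to the Pohozaev identities with singular multipliers in [DWZ1, §7].

We often drop the index $k$. We also use the following remark.

**(T)** Under a holomorphic change of coordinate $z\mapsto z+O(z^2)$, the Taylor coefficient of index $(i,j)$, with $i,j\ge1$, changes by a linear combination of the coefficients $(i',j')\ne(i,j)$ with $1\le i'\le i$ and $1\le j'\le j$. So the type is invariant under such changes. It is also invariant under multiplication by the exponential of a harmonic function.

## 2. Blow-up estimates

Besides (K1) and (K2), we use two standard results on solutions of $\Delta U_k+W_ke^{U_k}=0$ with $1/C\le W_k\le C$.

* [BM] If $\int e^{U_k}\to0$, then $U_k\to-\infty$ locally uniformly.
* [Li] Suppose that on a disc $|\nabla W_k|\le C$, the mass and the boundary oscillation are bounded, and the centre is the only blow-up point. Then $e^{U_k(x)}\asymp\epsilon_k^2(\epsilon_k+|x-x_k|)^{-4}$, where $x_k$ is a maximum point and $\epsilon_k=e^{-U_k(x_k)/2}$.

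Green's formula, (K1) and elliptic estimates give
$$u_k-\phi_k-\text{const}_k\to-4M\log|z|\qquad\text{in }C^2_{\rm loc}(B\setminus\{0\}). \tag{2.1}$$

**Lemma 5.** *Fix $r<1$ and let $\Omega=B_{r/\delta}$. There are $\epsilon\to0$ and $x_l\to\omega^l$ such that, with $K(x)=\sum_l(\epsilon+|x-x_l|)^{-1}$:*

*(a) $e^{v}\asymp\epsilon^2K^4$ for $|x|\le3$.*

*(b) $\hat m\le C|x|^{-2M-3/2}$ on $\Omega\setminus B_2$.*

*(c) On $\bar\Omega$ we have $\hat m\le CK^2$ and $|\nabla v|\le CK$. Moreover*
$$\int_\Omega(1+|x'|)^M\hat m(x')\,dx'\le C,\qquad \int_\Omega\frac{(1+|x'|)^M\hat m(x')}{|x-x'|}\,dx'\le CK(x).$$

*Proof.* Fix $r<r'<1$. Green's formula gives, on $\bar\Omega$,
$$\nabla v(x)=-\frac1{2\pi}\int_{|x'|<r'/\delta}\frac{x-x'}{|x-x'|^2}\,\hat m(x')\,dx'+O(\delta). \tag{2.2}$$
By (K2), $\nabla v$ is locally bounded away from the points $\omega^l$. So [Li] applies on a small disc around each $\omega^l$. The $M$ resulting scales are comparable, because $v$ has bounded oscillation on the complement of these discs in $\bar B_3$. This proves (a).

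By (K1) and (K2), the mass of $\hat m$ in $\{\frac32\le|x|\le r''/\delta\}$ tends to $0$ for each $r''<1$. Apply [BM] to $v(R\,\cdot)+2M\log R$ on a fixed annulus, for arbitrary radii $R=R_k\in[2,r'/\delta]$. It follows that $|x|^2\hat m\to0$ uniformly for $2\le|x|\le r'/\delta$.

Hence, for $|x|\ge3$, the region $|x'|\ge2$ contributes $o(1/|x|)$ to (2.2). To see this, use the pointwise bound where $|x-x'|\le|x|/4$ and the smallness of the mass elsewhere. The mass in $B_2$ tends to $8\pi M$, so
$$x\cdot\nabla v=-4M+o(1)+O\big(|x|^{-1}+\delta|x|\big)\qquad\text{on }\Omega\setminus B_3 .$$
Integration along rays gives (b).

By (a) and (b), $\hat m\le CK^2$ and
$$(1+|x|)^M\hat m\le C\sum_l\epsilon^2(\epsilon+|x-x_l|)^{-4}+C(1+|x|)^{-3}.$$
For $s>2$ one has $\int_{\mathbb C}(1+|x'|)^{-s}|x-x'|^{-1}dx'\le C(1+|x|)^{-1}$. By scaling, this gives the integral bounds in (c). These also hold with $r'$ in place of $r$, so (2.2) gives $|\nabla v|\le CK$. ∎

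## 3. Four identities

Let $L=z\partial^2-N\partial$.

**Lemma 6.** *Suppose $\Delta u+m=0$ on a disc centred at $0$, where $m=|z|^{2N}e^{\psi+u}$ and $\psi\in C^{N+2}$. Let $\rho$ be a positive multiple of $e^{-u/2}$, and put $q=L\rho/\rho\in C^{N+1}$.*

*(i) $\bar\partial q=\frac18\,z\,\partial\psi\;m$.*

*(ii) Let $q_n=\partial^nq(0)/n!$. If $|q_n|\le\eta\le1$ for $0\le n<N$, then $|q_N|\le C_N\eta^2$.*

*(iii) Let $y$ be holomorphic near $0$ with $y(0)=1$, and let $w=z+O(z^2)$ satisfy $w^Nw'=z^Ny^{-2}$. Then $\tilde u(w)=u+4\log|y|$ and $\tilde\psi(w)=\psi$ satisfy the same equation in the variable $w$, and*
$$q=\frac{Ly}{y}+\frac{z\,w'^2}{w}\,\tilde q(w).$$

*(iv) Let $F=zq\rho$. On every circle $\Gamma$ centred at $0$,*
$$\max_\Gamma|\rho(\omega z)-\rho(z)|\le C_N\max_\Gamma\big(|F|+|\bar z\,\bar\partial F|\big).$$

*Proof.* (i) We have $q=-\frac z2\partial^2u+\frac z4(\partial u)^2+\frac N2\partial u$. Apply $\bar\partial$, and use $\partial\bar\partial u=-m/4$ and $z\partial m=(N+z\partial\psi+z\partial u)m$.

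(ii) Put $\rho_n=\partial^n\rho(0)/(n!\rho(0))$. Applying $\partial^n$ to $L\rho=q\rho$ at $0$ gives
$$(n+1)(n-N)\rho_{n+1}=\sum_{i=0}^nq_i\rho_{n-i}.$$
The cases $n<N$ give $\rho_1,\dots,\rho_N=O(\eta)$. The case $n=N$ gives $q_N=-\sum_{i<N}q_i\rho_{N-i}$.

(iii) The first claim follows from $|w|^{2N}e^{\tilde\psi+\tilde u}|w'|^2=m$. For the second, differentiate $\rho=\bar y\,y\,\tilde\rho(w)$:
$$\frac{L\rho}{\bar y}=(Ly)\tilde\rho+zyw'^2\tilde\rho_{ww}+zyw'\Big(\frac{2y'}y+\frac{w''}{w'}-\frac Nz\Big)\tilde\rho_w .$$
The bracket equals $-Nw'/w$, which gives the formula.

(iv) Let $D=z\partial$, $\bar D=\bar z\bar\partial$ and $\Theta=D-\bar D=-\mathrm i\partial_\theta$. Then $F=D(D-M)\rho$. Since $\rho$ is real, also $\bar F=\bar D(\bar D-M)\rho$. The operators commute, and expanding shows that
$$\Theta(\Theta^2-M^2)\rho=(\Theta+M-2\bar D)F+(\Theta-M+2D)\bar F .$$
So for $n\ne0,\pm M$, the $n$-th Fourier coefficient of $\rho$ on $\Gamma$ is at most $Cn^{-2}\max_\Gamma(|F|+|\bar DF|)$ in modulus. The modes $0$ and $\pm M$ cancel in $\rho(\omega z)-\rho(z)$. ∎

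## 4. Proof of Theorem 1

Put
$$\eta=\delta^M+\sum_{i,j\ge1,\ i+j\le M}|\partial^i\bar\partial^j\log H_k(0)|\,\delta^{i+j}.$$
Then $\delta^M\le\eta\le C\delta^2$.

**Step 1. Removing the harmonic part.** Let $T_k$ be the harmonic polynomial formed by the terms $1,z^n,\bar z^n$ ($n\le M$) in the Taylor expansion of $\log H_k$. Apply Lemma 6 to $u_k+T_k$ and $\psi_k=\log H_k-T_k$. The density $m_k$ is unchanged. By Taylor's formula,
$$|\psi|+|z\partial\psi|\le C\eta(1+|x|)^M\qquad\text{at }z=px\in B. \tag{4.1}$$

By (2.1), up to additive constants, $u_k+T_k\to-4M\log|z|+2\operatorname{Re}X$. Here $X$ is holomorphic in $B$, $X(0)=0$, and $X^{(n)}(0)=\partial^n\log h(0)$ for $1\le n\le M$. Thus
$$e^X=\sum_{n=0}^Me_nz^n+O(z^{M+1}).$$
With $Y=z^Me^{-X/2}$, we get $q_k\to LY/Y$ locally uniformly in $B\setminus\{0\}$. The function $LY/Y$ is holomorphic at $0$ as well, because $Lz^M=0$.

By Lemma 6(i), the Cauchy–Pompeiu formula on $B_{1/2}$ reads
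$$q_k=g_k+I_k,\qquad I_k(z)=\frac1{8\pi}\int_{B_{1/2}}\frac{\zeta\,\partial\psi_k(\zeta)\,m_k(\zeta)}{z-\zeta}\,dA(\zeta),$$
where $g_k$ is the Cauchy integral of $q_k$ over $\partial B_{1/2}$. Hence $g_k\to LY/Y$ locally uniformly in $B_{1/2}$. By (4.1) and Lemma 5(c), $I_k=O(\eta)$ on compact subsets of $B_{1/2}\setminus\{0\}$.

**Step 2. The coordinate.** Since $Lz^{n+1}=(n+1)(n-N)z^n$, there is a unique polynomial $y_k$ of degree at most $N$ with $y_k(0)=1$ such that, for some number $\gamma_k$,
$$g_k-Ly_k/y_k=\gamma_kz^N+O(z^{N+1}).$$
Define $w_k=z+O(z^2)$ by $w_k^M=M\int_0^zs^Ny_k(s)^{-2}ds$. Then $y_k,\gamma_k,w_k$ converge to limits $y,\gamma,w_\infty$, and the $w_k$ are univalent on a fixed disc. We claim that
$$\gamma=-M^2c(h),\qquad w_\infty=w_h+O(z^{M+1}). \tag{4.2}$$

Let $W=yY'-y'Y$. Then
$$(z^{-N}W)'=z^{-M}(yLY-YLy)=\gamma z^N+O(z^{N+1}),$$
so $z^{-N}W=M+\frac\gamma Mz^M+O(z^{M+1})$. Therefore
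$$-\Big(\frac yY\Big)'=\frac W{Y^2}=z^{-M-1}e^X\Big(M+\frac\gamma Mz^M+O(z^{M+1})\Big).$$
A derivative has no residue, so $Me_M+\gamma/M=0$. Integrating gives $y/Y=z^{-M}(Q+O(z^M))$. Finally,
$$(Y/y)'=W/y^2=Mz^Ny^{-2}(1+O(z^M)).$$
Thus $w_\infty^M=(Y/y)(1+O(z^M))=z^MQ^{-1}(1+O(z^M))$. This proves (4.2).

**Step 3. The equation in the new coordinate.** Apply Lemma 6(iii) with $y_k$ and $w_k$. The functions $\tilde u_k$, with coefficients $e^{\tilde\psi_k}$, form a non-simple sequence on a fixed small disc $B_{2r}$. It satisfies (K2) with the same $p_k$, since $w_k(p_kx)/p_k\to x$. From now on $v,\hat m,\epsilon,K$ and $\Omega=B_{r/\delta}$ refer to this new sequence.

The Taylor polynomial of degree $M$ of $\tilde\psi$ has the form $\sum_{i,j\ge1}a_{ij}w^i\bar w^j$. By (T) and (4.2),
$$\sum|a_{ij}|\delta^{i+j}\le C\eta,\qquad a_{11}=\tfrac14\Delta\log H_k(0),\qquad a_{jj}\to A_j(h)\quad(2j\le M). \tag{4.3}$$
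In particular (4.1) holds for $\tilde\psi$.

By Lemma 6(iii) and Step 1, $\tilde q=G+O(\eta)$ on $\partial B_r$, where
$$G=\frac{w}{zw'^2}\Big(g_k-\frac{Ly_k}{y_k}\Big)=\gamma_kw^N+O(w^{N+1})$$
is holomorphic and uniformly bounded. Let $\tilde I$ be the analogue of $I_k$ for the new sequence on $B_r$. Then $\beta=\tilde q-G-\tilde I$ is holomorphic in $B_r$ and is $O(\eta)$ on $\partial B_r$. By the maximum principle, $\beta=O(\eta)$ in $B_r$.

Now rescale. Put $\hat\rho=\epsilon e^{-v/2}$ and $\hat q(x)=L\hat\rho/\hat\rho=p\,\tilde q(px)$. Put also
$$S(x)=(w\partial\tilde\psi)(px)=\sum i\,a_{ij}\,p^i\bar p^jx^i\bar x^j+O(|\delta x|^{M+1}). \tag{4.4}$$
Then $|S|\le C\eta(1+|x|)^M$, and
$$\hat q(x)=pG(px)+p\beta(px)+\frac1{8\pi}\int_\Omega\frac{S(x')\hat m(x')}{x-x'}\,dx'. \tag{4.5}$$

The function $x^{-M}S\hat m$ is bounded near $0$. So we may expand the kernel in (4.5) to order $N$ at $x=0$. For $0\le n\le N$ this gives
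$$\hat q_n=\gamma_kp^M\mathbf 1_{\{n=N\}}+O(\delta^{n+1}\eta)-\frac1{8\pi}\int_\Omega x^{-n-1}S\,\hat m\,dx .$$
By Lemma 5, all these numbers are $O(\eta)$. Lemma 6(ii) gives $\hat q_N=O(\eta^2)$, that is,
$$\frac1{8\pi}\int_\Omega x^{-M}S\,\hat m\,dx=\gamma_kp^M+O(\eta^2). \tag{4.6}$$

**Step 4. Approximate symmetry.** Let $f_{ij}=x^{i-M}\bar x^j$, where $i,j\ge1$ and $i+j\le M$. We claim that
$$\int_\Omega f_{ij}\,\hat m=O(\eta|\log\delta|)\quad(i\ne j),\qquad\qquad\int_\Omega f_{jj}\,\hat m\to8\pi M. \tag{4.7}$$
Note that $|f_{ij}|\le1$ for $|x|\ge1$, and that $f_{ij}\hat m\to0$ uniformly on $B_{1/2}$. Since $f_{jj}(\omega^l)=1$, the second claim follows from (K2) and Lemma 5(b).

For the first claim, use (4.5), Lemma 5(c) and the bound $(1+|x|)K\ge1/C$. They give
$$|\hat q|\le C\eta(1+|x|)^MK,\qquad|\bar\partial\hat q|\le C\eta(1+|x|)^MK^2,\qquad|\nabla\hat\rho|\le CK\hat\rho .$$
So $F=x\hat q\hat\rho$ satisfies
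$$|F|+|\bar x\bar\partial F|\le C\eta(1+|x|)^{M+2}K^2\hat\rho .$$
We apply Lemma 6(iv) in two regions.

*The region $|x|\le3$.* Here $\hat\rho\asymp K^{-2}$, so $|\hat\rho(\omega x)-\hat\rho(x)|\le C\eta$. Therefore
$$\int_{B_3}|v(\omega x)-v(x)|\,dx\le C\int_{B_3}\log(1+C\eta K^2)\,dx\le C\eta|\log\eta|\le C\eta|\log\delta| . \tag{4.8}$$

*The region where $|x|\le\frac12$ or $|x|\ge2$.* Here $K\asymp(1+|x|)^{-1}$, so $v$ has bounded oscillation on each circle centred at $0$. Hence $|v(\omega x)-v(x)|\le C\eta(1+|x|)^M$. Together with (4.1), this gives
$$|\hat m(\omega x)-\hat m(x)|\le C\eta(1+|x|)^M\hat m(x). \tag{4.9}$$

Take a smooth cutoff $\chi$ that equals $1$ on $\{\frac12\le|x|\le2\}$ and is supported in $\{\frac14<|x|<3\}$. Since $\hat m=-\Delta v$,
$$(\omega^{j-i}-1)\int_\Omega f_{ij}\hat m=\int_\Omega(1-\chi)f_{ij}\big(\hat m(\omega x)-\hat m(x)\big)-\int_\Omega\Delta(\chi f_{ij})\big(v(\omega x)-v(x)\big).$$
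By (4.8), (4.9) and Lemma 5(c), the right side is $O(\eta|\log\delta|)$. Also $\omega^{j-i}\ne1$, because $0<|i-j|<M$. This proves (4.7).

**Step 5. Conclusion.** Insert (4.4) into (4.6). The remainder in (4.4) contributes $O(\delta^{M+1})$. Using (4.2), (4.3) and (4.7), we obtain
$$\sum_{1\le j\le M/2}j\,a_{jj}\,\delta^{2j}(1+o(1))+M\,c(h)\,p^M=o(\delta^M)+O(\eta^2|\log\delta|). \tag{4.10}$$

(a) By (T), $a_{jj}=0$ for $j<J$. The type assumption also gives $\eta\le C(\delta^{J+1}+\delta^M)$. So (4.10) yields the stated law. Dividing it by $\delta^{\min(2J,M)}$ gives $(C_J)$.

(b) For $N\ge2$ we have $\eta\le|a_{11}|\delta^2+C\delta^3$. Hence $\eta^2|\log\delta|=o(|a_{11}|\delta^2+\delta^4)$. So (4.10) first gives $a_{11}\delta^2=O(\delta^4+\delta^M)$, and then gives the stated law. ∎

## 5. Proofs of Theorem 2 and Corollary 3

### 5.1 Reduction to point configurations

A *configuration* is an $M$-tuple $\xi=(\xi_0,\dots,\xi_N)$ of distinct points of $B\setminus\{0\}$. For positive $V\in C^\infty(\bar B)$, let
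$$\mathcal F_V(\xi)=\sum_l\log\big(|\xi_l|^{2N}V(\xi_l)\big)-2\sum_{l\ne j}\log|\xi_l-\xi_j|+2\sum_{l,j}\log|1-\xi_l\bar\xi_j| ,$$
where the double sums run over ordered pairs. We use the existence theorem of Esposito, Grossi and Pistoia [EGP]; see also [DKM]. It holds for stable critical sets, and in particular gives the following.

> If $\xi$ is a nondegenerate critical point of $\mathcal F_V$, there are $\lambda_n\to0$ and solutions of $-\Delta U_n=\lambda_n|z|^{2N}Ve^{U_n}$ in $B$, $U_n=0$ on $\partial B$, that stay uniformly bounded away from the points $\xi_l$ and satisfy $\lambda_n|z|^{2N}Ve^{U_n}\rightharpoonup8\pi\sum_l\boldsymbol\delta_{\xi_l}$.

**Lemma 7.** *Let $V_k\to V>0$ in $C^\infty(\bar B)$, and let $\xi^k\to0$ be nondegenerate critical points of $\mathcal F_{V_k}$. Then there is a non-simple sequence with $H_k=V_k$ and $u_k$ constant on $\partial B$.*

*Proof.* For each $k$ take $u_k=U_n+\log\lambda_n$, with $n$ so large that:

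* the mass is at most $8\pi M+1$;
* $u_k\le0$ for $|z|\ge2\max_l|\xi^k_l|$;
* $u_k+2M\log|z|\ge k$ somewhere near $\xi^k_0$. ∎

Call $\xi$ *balanced for $h$* if, for each $l$, the function
$$|z|^{2N}h(z)\prod_{j\ne l}|z-\xi_j|^{-4}$$
has a critical point at $\xi_l$. Put $R_\xi(z)=4\sum_j\log|1-z\bar\xi_j|$. Differentiating $\mathcal F_V$ shows that
$$\xi\text{ is critical for }\mathcal F_V\iff\xi\text{ is balanced for }Ve^{R_\xi}. \tag{5.1}$$

Let $w=w_h$ and $h_*=(h/|E|^2)\circ w^{-1}$. Then
$$\psi:=\log h_*=\text{const}+2\operatorname{Re}\big(c(h)w^M\big)+\sum_{i,j\ge1,\ i+j\le M}a_{ij}w^i\bar w^j+O(|w|^{M+1}), \tag{5.2}$$
with $a_{jj}=A_j(h)$.

**Lemma 8.** *If a configuration $\zeta$ near $0$ is balanced for $h_*$, then $\xi=w^{-1}(\zeta)$ is balanced for $he^{\chi_\xi}$, where*
$$\chi_\xi(z)=4\sum_j\log\Big|\frac{w(z)}z\cdot\frac{z-\xi_j}{w(z)-\zeta_j}\Big| .$$
*The function $\chi_\xi$ is harmonic on a fixed disc around $0$, and tends to $0$ uniformly there as $\xi\to0$.*

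*Proof.* From (1.1), $MQ-zQ'=ME$. Hence $E=w'\,(z/w)^{M+1}$, and
$$\frac{|z|^{2N}he^{\chi_\xi}}{\prod_{j\ne l}|z-\xi_j|^4}=\frac{|w|^{2N}h_*(w)}{\prod_{j\ne l}|w-\zeta_j|^4}\cdot|w'|^2\Big|\frac{z-\xi_l}{w-\zeta_l}\Big|^4 .$$
The holomorphic function $w'(z)(z-\xi_l)^2/(w(z)-\zeta_l)^2$ has zero derivative at $\xi_l$. This proves the first claim. The second follows from the formula for $\chi_\xi$. ∎

### 5.2 Reduction to one complex equation

**Lemma 9.** *Let $h$ be smooth and of type $J$. For small $p\in\mathbb C$ there are smooth functions $x_l(p)$, with $x_l(0)=\omega^l$, and $\Phi(p)$, with the following properties. If $p\ne0$ and $\Phi(p)=0$, then $(px_l(p))_l$ is balanced for $h_*$. Moreover,*
$$\Phi=JA_J(h)|p|^{2J}+Mc(h)p^M+O\big(|p|^{2J+2}+|p|^{M+1}\big), \tag{5.3}$$
$$\operatorname{Im}\Phi=M\operatorname{Im}\big(c(h)p^M\big)+O(|p|^{M+1}). \tag{5.4}$$
*For a compact smooth family of such $h$, the function $\Phi$ depends continuously on the parameter and the estimates are uniform.*

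*Proof.* Put $S_p(x)=(w\partial\psi)(px)$. The configuration $(px_l)_l$ is balanced exactly when, for all $l$,
$$S_p(x_l)=b_l,\qquad b_l:=2\sum_{j\ne l}\frac{x_l}{x_l-x_j}-N .$$
Note that $\sum_lb_l=0$.

For small $t\in\mathbb C^N$, let $x_l$ be the root near $\omega^l$ of $P(x)=x^M-1+\sum_{n=1}^Nt_nx^n$. Then
$$b_l=\frac{LP}{P'}(x_l)=\frac1M\sum_{n=1}^Nn(n-M)\,t_n\,\omega^{ln}+O(|t|^2).$$
The linear part is an isomorphism from $\mathbb C^N$ onto the vectors in $\mathbb C^M$ with sum zero. By the implicit function theorem, there is a unique small $t(p)$, smooth in $p$, for which $S_p(x_l)-b_l$ is independent of $l$. Call this common value $\Phi(p)$. Then
$$\Phi=\frac1M\sum_lS_p(x_l). \tag{5.5}$$

By (5.2) and the type assumption, $\|S_p\|_{C^1(B_2)}=O(|p|^{J+1}+|p|^M)$. The same bound then holds for $t(p)$. So replacing $x_l$ by $\omega^l$ in (5.5) costs $O(|p|^{2J+2}+|p|^{2M})$. Averaging over the points $\omega^l$ removes the terms $a_{ij}$ with $i\ne j$. This gives (5.3).

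For (5.4), consider the smooth real function
$$\mathcal E(p)=\sum_l\psi(px_l)+2N\sum_l\log|x_l|-2\sum_{l\ne j}\log|x_l-x_j| .$$
Its differential is
$$d\mathcal E=2\operatorname{Re}\Big(M\Phi\,\frac{dp}p+\Phi\sum_l\frac{dx_l}{x_l}\Big).$$
The product $\prod_lx_l$ is constant, so $M\Phi=p\,\partial_p\mathcal E$.

Replacing $(p,P(x))$ by $(\omega p,P(\omega x))$ only permutes the points $px_l$. By uniqueness, $\Phi(\omega p)=\Phi(p)$. So the Taylor polynomial of degree $M$ of $\Phi$ contains only the monomials $|p|^{2j}$, $p^M$ and $\bar p^M$.

Since $M\Phi=p\,\partial_p\mathcal E$ with $\mathcal E$ real, the coefficients of $|p|^{2j}$ are real and $\bar p^M$ is absent. The coefficient of $p^M$ is $Mc(h)$ by (5.5), because every term of $S_p$ involving some $a_{ij}$ carries a factor $\bar p$. This proves (5.4). ∎

### 5.3 Adjusting the invariants

Multiplying $h$ by $e^{2\operatorname{Re}(\tau z^M)}$ adds $\tau$ to $c(h)$. It does not change $w_h$ or any $A_j$.

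**Lemma 10.** *Let $h$ have type $J$, with $2J<M$. There is a real polynomial $f$ with $f(0)=0$ such that, for all $s\in\mathbb R$, the function $he^{sf}$ has type $J$ and*
$$A_J(he^{sf})=A_J(h)+s.$$
*If $\partial^i\bar\partial^J\log h(0)\ne0$ for some $1\le i<J$, then $f$ can be taken harmonic.*

*Proof.* In general $f=|z|^{2J}$ works, since it changes none of the $e_n$.

In the second case, let $i\ge1$ be least with $a_{iJ}\ne0$ in (5.2). By (T), $i<J$. Put $n=J-i$ and $f=2\operatorname{Re}(\kappa z^n)$. By (1.1), the normal coordinate $w_s$ of $he^{sf}$ satisfies
$$w=w_s+\frac{s\kappa}{M-n}w_s^{n+1}+O(w_s^{n+2}).$$
Substitute this into the mixed terms of (5.2). Only $a_{JJ}$, $a_{iJ}$ and $a_{Ji}$ contribute to the coefficient of $|w_s|^{2J}$. Hence
$$A_J(he^{sf})=A_J(h)+\frac{2(J-n)}{M-n}\,s\operatorname{Re}(\kappa a_{iJ}).$$
Choose $\kappa$ so that the slope is $1$. ∎

### 5.4 Proof of Theorem 2

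We choose a unit complex number $\vartheta$ and a smooth family $h_\sigma$ of type $J$, for $\sigma\in\mathbb C$ with $|\sigma|\le1$, such that $h_0=h$. Let $\Phi_\sigma$ be the function of Lemma 9 for $h_\sigma$, evaluated at $p=\delta\vartheta$.

*Case $2J\ge M$.* By $(C_J)$ we can choose $\vartheta$ with $A_J(h)+2c(h)\vartheta^M=0$. Put
$$h_\sigma=h\,e^{2\operatorname{Re}(\sigma\bar\vartheta^Mz^M)},\qquad\Psi_\delta(\sigma)=\frac{\Phi_\sigma}{M\delta^M}.$$

*Case $2J<M$.* Choose $\vartheta$ with $c(h)\vartheta^M\in\mathbb R$. With $f$ from Lemma 10, put
$$h_\sigma=h\,e^{(\operatorname{Re}\sigma)f+2\operatorname{Re}(\tau(\sigma)z^M)},$$
where $\tau(\sigma)$ is chosen so that $c(h_\sigma)=c(h)+\mathrm i\,\bar\vartheta^M\operatorname{Im}\sigma$. Then $A_J(h_\sigma)=\operatorname{Re}\sigma$. Put
$$\Psi_\delta(\sigma)=\frac{\operatorname{Re}\Phi_\sigma}{J\delta^{2J}}+\mathrm i\,\frac{\operatorname{Im}\Phi_\sigma}{M\delta^M}.$$
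If $J=J(h)$, then $a_{iJ}\ne0$ for some $i\le J$. Since $a_{JJ}=A_J(h)=0$, we have $i<J$, and we take $f$ harmonic.

In both cases, (5.3) and (5.4) show that $\Psi_\delta(\sigma)\to\sigma$ uniformly as $\delta\to0$. Brouwer's theorem, applied to $\sigma\mapsto\sigma-\Psi_\delta(\sigma)$, gives zeros $\sigma_\delta$ of $\Psi_\delta$, and $\sigma_\delta\to0$. By Lemmas 9 and 8 we obtain configurations $\xi=\xi^\delta\to0$ that are balanced for $h_{\sigma_\delta}e^{\chi_\xi}$.

The holomorphic function $g=\partial(\chi_\xi-R_\xi)$ tends to $0$ uniformly on a fixed closed disc $\bar B_r$. Let $P_\xi(z)=\prod_l(z-\xi_l)$. The polynomial of degree at most $N$ that interpolates $g$ at the points $\xi_l$ is
$$\Pi(z)=\frac1{2\pi\mathrm i}\oint_{|s|=r}\frac{P_\xi(s)-P_\xi(z)}{(s-z)P_\xi(s)}\,g(s)\,ds .$$
Its coefficients tend to $0$.

For $t\in(0,\delta)$, let $\varphi$ be the real harmonic polynomial with $\varphi(0)=0$ and $\partial\varphi=\Pi+tP_\xi$. Put $V_\delta=h_{\sigma_\delta}e^\varphi$. By (5.1), $\xi$ is a critical point of $\mathcal F_{V_\delta}$.

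The Hessian there has the form $\mathsf A+t\mathsf B$. The matrix $\mathsf B$ is block diagonal, with $2\times2$ blocks of determinant $-4|P_\xi'(\xi_l)|^2\ne0$. So the critical point is nondegenerate for all but finitely many $t$, and we fix such a $t$.

Now $V_\delta$ has type $J$ and $V_\delta\to h$ in $C^\infty(\bar B)$. If $J=J(h)$, then $\log(V_\delta/h)$ is a harmonic polynomial vanishing at $0$. Lemma 7 completes the proof. ∎

### 5.5 Proof of Corollary 3

(a) This is Theorems 1(a) and 2 with $J=1$.

(b) Necessity is Theorem 1(a). For sufficiency, apply Theorem 2 to $He^\phi$ with $J=J(H)$. Then add the harmonic function $\log(H_k/H)$ to $u_k$.

(c) Suppose the stated condition holds. Then $H$ has type $J$. By (T), for every harmonic $\phi$,
$$A_J(He^\phi)=\partial^J\bar\partial^J\log H(0)/(J!)^2\ne0 .$$
So Theorem 1(a) excludes non-simple sequences.

Suppose it fails, and let $J=J(H)$. If $2J<M$, then $\partial^i\bar\partial^J\log H(0)\ne0$ for some $1\le i<J$. Lemma 10 gives a harmonic polynomial $\phi$ with $A_J(He^\phi)=0$. If $2J\ge M$, then $He^\phi$ satisfies $(C_J)$ for a suitable $\phi=2\operatorname{Re}(\tau z^M)$. In either case apply (b). ∎

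## 6. Proof of Theorem 4

Define $Q$ and $w$ from the coefficients of $E$ by (1.1). For small $b>0$, let $\xi(b)$ be the configuration of zeros of $P_b=z^M-bQ$. These are the points where $w^M=b$. The function
$$(Q/P_b)'=-Mz^NE/P_b^2$$
has no residues. This says exactly that $\xi(b)$ is balanced for $|E|^2$.

We have
$$R_{\xi(b)}(z)=R(z,b):=4\log\big|1-b\,\bar z^MQ(1/\bar z)\big| .$$
This is real analytic near $(0,0)\in\mathbb C\times\mathbb R$, and it vanishes when $z=0$ or $b=0$. We construct one function $f$ whose gradient cancels $\nabla_zR(\cdot,b)$ at the points of $\xi(b)$, for all small $b>0$ at once.

Use $w=re^{\mathrm i\theta}$ as the coordinate, and define
$$\kappa(w)=(\partial_bR)\big(z(w),\operatorname{Re}w^M\big),\qquad\Lambda(w)=\int_0^1Ms^N\kappa(sw)\,ds,$$
$$g=\operatorname{Re}(w^M)\,\Lambda-\tfrac1M\operatorname{Im}(w^M)\,\partial_\theta\Lambda,\qquad f=g-R\big(z,\operatorname{Re}w^M\big).$$
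These functions are smooth near $0$. Since $\kappa(0)=0$, we have $f=O(|z|^{M+1})$.

On the rays where $w^M>0$ we have $\partial_rg=Mr^N\kappa$ and $\partial_\theta g=0$. So $dg=\kappa\,d(\operatorname{Re}w^M)$ at the points of these rays. By the chain rule, $\nabla f=-\nabla_zR(\cdot,b)$ at each point of $\xi(b)$.

Let $V_0\in C^\infty(\bar B)$ be positive and equal to $|E|^2e^f$ near $0$. By (5.1), $\xi(b)$ is a critical point of $\mathcal F_{V_0}$ for every small $b>0$.

Choose $b_k\downarrow0$ and put $\xi^k=\xi(b_k)$. Choose cutoffs $\chi_{kl}$, equal to $1$ near $\xi^k_l$, with pairwise disjoint supports in $B\setminus\{0\}$. Put
$$V=V_0\exp\Big(\sum_kt_k\sum_l\chi_{kl}(z)\,|z-\xi_l^k|^2\Big).$$
Each $\xi^k$ remains critical, and its Hessian changes by $2t_k$ times the identity. Take $t_k>0$ so small that this Hessian is nondegenerate and the series converges in $C^\infty(\bar B)$. The sum is then flat at $0$, so $V=|E|^2+O(|z|^{N+2})$. Lemma 7 with $V_k\equiv V$ finishes the proof. ∎
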